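\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\symp}{Symp}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\sw}{SW}
\DeclareMathOperator{\pic}{Pic}

\begin{document}

\title[Symplectic mapping class groups of K3 surfaces and wall-crossing]
{Symplectic mapping class groups of K3 surfaces and a wall-crossing parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
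We give a short proof of Smirnov's theorem that the smoothly trivial symplectic mapping class group of a K\"ahler K3 surface is infinitely generated whenever infinitely many $(-2)$-classes are orthogonal to the K\"ahler class. The Seiberg--Witten wall-crossing formula yields homomorphisms to the fourth roots of unity which are forced to send Dehn twists to $\pm i$. The proof needs no Torelli theorem, no gluing theorem, and no explicit irreducible solution of the Seiberg--Witten equations.
\end{abstract}

\maketitle

\section{Main result}

For a symplectic manifold $(X,\omega)$, write
\[
K(X,\omega)=\ker\left[\pi_0\symp(X,\omega)\to\pi_0\diff(X)\right].
\]
In dimension four, the basic elements of this group are squares of Dehn twists in Lagrangian spheres \cite{Sei-1}. Seidel \cite{Sei-2} showed that the group can be infinite for a K3 surface, and Sheridan and Smith \cite{SS} used mirror symmetry to find K3 surfaces for which it is not finitely generated. Smirnov \cite{Smi} then gave a general criterion.

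Let $X$ be a K3 surface, $\langle\,\cdot\,,\cdot\,\rangle$ its intersection form, and $\kappa=[\omega]$. A \emph{root} is a class $\delta\in H^2(X;\zz)$ with $\langle\delta,\delta\rangle=-2$. It defines a reflection $s_\delta(x)=x+\langle x,\delta\rangle\delta$. Denote by $\Delta_\kappa$ the set of roots orthogonal to $\kappa$.

\begin{theorem}[Smirnov]\label{t:main}
Let $(X,\omega)$ be a K\"ahler K3 surface for which the set $\Delta_\kappa$ is infinite. Then the group $K(X,\omega)$ is not finitely generated.
\end{theorem}

This note contains a simpler proof, which runs as follows. Let $G_\delta\subset\pi_0\symp(X,\omega)$ consist of the mapping classes that act on $H^2(X;\zz)$ either trivially or by $s_\delta$. Let $\varepsilon\colon G_\delta\to\{\pm1\}$ be the character that distinguishes the two cases. For all but finitely many $\delta\in\Delta_\kappa$ we construct a homomorphism
\[
q_\delta\colon G_\delta\to\{\pm1,\pm i\}\qquad\text{with}\qquad q_\delta(f)^2=\varepsilon(f).
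\]
A given element of $K(X,\omega)$ is detected by only finitely many $q_\delta$. On the other hand, every $\delta\in\Delta_\kappa$ is the class of a Lagrangian sphere. The Dehn twist $\tau$ in that sphere acts by $s_\delta$, so $q_\delta(\tau^2)=-1$ with no further calculation. Hence no finite set generates $K(X,\omega)$.

Earlier arguments have to evaluate a Seiberg--Witten invariant. Smirnov does this on the universal family of marked polarized K3 surfaces. He uses the global Torelli theorem for families, the surjectivity of the period map, the correspondence between monopoles and divisors, and a transversality theorem for the resulting solution. Mu\~noz-Ech\'aniz \cite{ME} evaluates the invariant on squared Dehn twists by means of gluing theory and a calculation of Kronheimer. He deduces infinite generation for any symplectic K3 surface with Lagrangian spheres in infinitely many classes. In our proof the evaluation is replaced by the identity $q_\delta^2=\varepsilon$, and none of these tools is used.

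Several of the ideas are borrowed. Counting solutions over a surface whose boundary is controlled by Taubes' theorem is due to Kronheimer \cite{Kr}. Treating $\delta$ and $-\delta$ together by charge conjugation is due to Smirnov, and the restriction of $q_\delta$ to $K(X,\omega)$ is modelled on his homomorphism. Our finiteness statement parallels one proved by Baraglia \cite{Bar-1} for $\pi_1\diff(X)$. Reflections were combined with wall-crossing by Ruberman \cite{Rub}, and with charge conjugation, in the study of smooth mapping classes, in \cite{Bar-2,Kon,LS}. The step that we have not found in the literature is the extension of the invariant to $G_\delta$ as a square root of $\varepsilon$.

\section{Family Seiberg--Witten counts}

We begin with some linear algebra. If $H\subset H^2(X;\rr)$ is a positive definite subspace, $x_H$ denotes the orthogonal projection of a class $x$ to $H$. The maximal such subspaces have dimension $3$. Projection from one of them to another is an isomorphism, because their orthogonal complements are negative definite.

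\begin{lemma}\label{l:roots}
Let $S$ be a compact set of maximal positive subspaces, and let $c\geq0$. Only finitely many roots $\delta$ satisfy $\langle\delta_H,\delta_H\rangle\leq c$ for some $H\in S$.
\end{lemma}

\begin{proof}
The formula $\|x\|_H^2=2\langle x_H,x_H\rangle-\langle x,x\rangle$ defines a Euclidean norm depending continuously on $H$. The roots in question have $\|\delta\|_H^2\leq2c+2$, so they form a bounded subset of the lattice.
\end{proof}

The rest of this section recalls standard gauge theory; see \cite{Mor,Nic}, and \cite{LL} for families. For a metric $g$ on $X$, we regard the space $H_g$ of self-dual harmonic forms as a maximal positive subspace of $H^2(X;\rr)$, and abbreviate $\delta_{H_g}$ to $\delta_g$. Let $\Pi$ be the contractible space of pairs $(g,\eta)$, where $\eta$ is a $g$-self-dual $2$-form. We write $\eta^h\in H_g$ for the harmonic part of $\eta$.

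A root $\delta$ determines a unique spin$^c$ structure with $c_1=2\delta$. A \emph{$\delta$-solution} over $(g,\eta)\in\Pi$ is a pair, consisting of a connection $A$ on the determinant line and a positive spinor $\varphi$, such that
\begin{equation}\label{e:sw}
D_A\varphi=0,\qquad F_A^+=\sigma(\varphi)+i\eta .
\end{equation}
Here $\sigma(\varphi)$ corresponds under Clifford multiplication to the trace-free part of $\varphi\varphi^*$. Since $X$ has signature $-16$, the Dirac operator has complex index $(-8+16)/8=1$. The expected dimension of the moduli space is therefore $2-(1+b^+)=-2$.

\begin{lemma}\label{l:compact}
Only finitely many roots $\delta$ admit a $\delta$-solution over a given compact subset of $\Pi$.
\end{lemma}

\begin{proof}
The Weitzenb\"ock formula bounds $\sup|\varphi|$ in terms of the scalar curvature and $\sup|\eta|$ alone. By \eqref{e:sw}, $\|F_A^+\|_{L^2}$ is then bounded independently of $\delta$. The harmonic part of $iF_A^+$ is $4\pi\delta_g$, so Lemma \ref{l:roots} applies.
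\end{proof}

Now fix $\delta$ and a maximal positive subspace $V$, and define
\[
w\colon\Pi\to V,\qquad w(g,\eta)=(\eta^h+4\pi\delta_g)_V .
\]
A reducible solution, that is, one with $\varphi=0$, exists exactly when $w=0$. Over $\Pi^*=\{w\neq0\}$, the solutions modulo gauge form a manifold whose projection to $\Pi^*$ is a proper Fredholm map of index $-2$.

Let $\Sigma$ be a compact surface, and let $\phi\colon\Sigma\to\Pi^*$ be a map with no $\delta$-solutions over $\phi(\partial\Sigma)$. After a small generic perturbation of $\phi$ there are finitely many solutions over $\Sigma$, modulo gauge. Their number modulo $2$ does not depend on the perturbation, and we denote it by $\sw(\phi)\in\zz_2$. This count vanishes if there are no solutions over $\phi(\Sigma)$, and it is additive when $\Sigma$ is cut along curves over which there are no solutions.

The equations have two symmetries. Pull-back by an orientation-preserving diffeomorphism $f$ identifies $\delta$-solutions over $(g,\eta)$ with $f^*\delta$-solutions over $(f^*g,f^*\eta)$. Charge conjugation identifies them with $(-\delta)$-solutions over $(g,-\eta)$. Both identifications preserve the counts modulo $2$.

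\begin{theorem}[Wall-crossing formula, Li--Liu \cite{LL}]\label{t:wall}
For every map $\phi\colon S^2\to\Pi^*$, the count $\sw(\phi)$ equals the degree of $w\circ\phi\colon S^2\to V-\{0\}$ modulo $2$.
\end{theorem}

This is the general formula (see also \cite[\S5]{BK}) for the product family over a base of dimension $b^+-1$. It compares $\phi$ with a constant map, whose count is zero. The reason for it is as follows. Extend $\phi$ to a generic map of the $3$-ball into $\Pi$. At each zero of $w$ the Dirac operator is surjective with kernel $\cc$, and the moduli space near the reducible solution is the half-line $\cc/S^1$. So the moduli space over the ball is a compact $1$-manifold, whose boundary consists of the zeros of $w$ and the solutions over $S^2$.

\section{Seiberg--Witten equations and the symplectic form}

In this section and the next, $\omega$ may be any symplectic form on $X$ with $c_1(X,\omega)=0$. Let $\calj$ be the contractible space of metrics $\omega(\cdot,J\cdot)$, where $J$ is an $\omega$-compatible almost complex structure. For $g\in\calj$ the form $\omega$ is self-dual, so $\kappa\in H_g$. Let $A_g$ be the Chern connection on the anticanonical bundle, and put $\nu_g=-iF_{A_g}^+$. Since $F_{A_g}$ is exact, $\nu_g^h=0$.

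We need Taubes' vanishing theorem with a threshold independent of $\delta$. To make the uniformity visible we include the usual proof, following \cite{Kot}.

\begin{lemma}[Taubes \cite{Tau}]\label{l:taubes}
For each compact $S\subset\calj$ there is $R\geq1$ with the following property. If $\delta\in\Delta_\kappa$, $g\in S$ and $r\geq R$, then there are no $\delta$-solutions over $(g,\pm(\nu_g-r\omega))$.
\end{lemma}

\begin{proof}
By charge conjugation it suffices to treat the plus sign. Let $L$ be the line bundle with $c_1(L)=\delta$. Write $A=A_g+2a$, where $a$ is a connection on $L$, and $\varphi=(\alpha,\beta)\in\Omega^0(L)\oplus\Omega^{0,2}(L)$. With $\Lambda$ denoting contraction with $\omega$, the equations become
\[
\dbar_a\alpha=-\dbar_a^*\beta,\qquad
F_a^{0,2}=\tfrac14\bar\alpha\beta,\qquad
i\Lambda F_a=\tfrac14\left(4r-|\alpha|^2+|\beta|^2\right).
\]
On an almost K\"ahler manifold one has
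\[
2\dbar_a^*\dbar_a\alpha=\nabla_a^*\nabla_a\alpha-(i\Lambda F_a)\alpha,\qquad
\dbar_a\dbar_a\alpha=F_a^{0,2}\alpha+N(\nabla_a\alpha),
\]
where the bundle map $N$ is given by the Nijenhuis tensor of $J$. The first two equations therefore give
\begin{align*}
\int_X\left(|\nabla_a\alpha|^2-(i\Lambda F_a)|\alpha|^2\right)
&=2\|\dbar_a\alpha\|^2=-2\operatorname{Re}(\beta,\dbar_a\dbar_a\alpha)_{L^2}\\
&\leq\int_X\left(-\tfrac12|\alpha|^2|\beta|^2+|\nabla_a\alpha|^2+c|\beta|^2\right),
\end{align*}
where $c$ is the maximum of $|N|^2$ over $X$ and $S$. Add $4r\int_X i\Lambda F_a=8\pi r\langle\delta,\kappa\rangle=0$ to the left side and substitute the third equation. The result is
\[
\int_X\left(\tfrac14\left(4r-|\alpha|^2\right)^2+(r-c)|\beta|^2+\tfrac14|\alpha|^2|\beta|^2\right)\leq0 .
\]
For $r\geq R=\max(c,1)$ this forces $|\alpha|^2=4r$ everywhere. Then $L$ is trivial, which is impossible because $\delta\neq0$.
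\end{proof}

We now join the two signs in Lemma \ref{l:taubes} by a line of perturbations. Let
\[
\calb=\left\{(g,\theta)\ \middle|\ g\in\calj,\ \theta\in H_g\cap\kappa^\perp\right\}.
\]
The auxiliary variable $\theta$ serves only to let paths go around the reducible solutions. Choose a smooth odd function $\chi\colon\rr\to\rr$ equal to $1$ on $[1,\infty)$. For $b=(g,\theta)\in\calb$ and $r\in\rr$, set
\begin{equation}\label{e:p}
p(b,r)=\left(g,\ \chi(r)\,\nu_g-r\omega+(1-\chi(r)^2)\,\theta\right)\in\Pi .
\end{equation}
For $|r|\geq1$ the perturbation is $\pm(\nu_g-|r|\omega)$. Call $b$ \emph{$\delta$-quiet} if there is no $\delta$-solution over $p(b,r)$ for any $r\in\rr$.

\begin{lemma}\label{l:quiet}
Let $S\subset\calb$ be compact. For all but finitely many $\delta\in\Delta_\kappa$, every point of $S$ is $\delta$-quiet.
\end{lemma}

\begin{proof}
Lemma \ref{l:taubes} excludes solutions with $|r|\geq R$ for all $\delta\in\Delta_\kappa$ at once. Apply Lemma \ref{l:compact} to $p(S\times[-R,R])$.
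\end{proof}

\section{The homomorphisms $q_\delta$}

Fix $\delta\in\Delta_\kappa$. The orthogonal complement of $\kappa$ and $\delta$ has signature $(2,18)$. Choose a positive $2$-plane $E$ in it, identify $E$ with $\cc$, and take $V=\rr\kappa\oplus E$ in the definition of $w$. If $H$ is a maximal positive subspace containing $\kappa$, then $\delta_H\in H\cap\kappa^\perp$, and the projection $H\cap\kappa^\perp\to E$ is an isomorphism. Hence the function
\[
Z\colon\calb\to\cc,\qquad Z(g,\theta)=(\theta+4\pi\delta_g)_E
\]
gives a homeomorphism $(g,Z)\colon\calb\to\calj\times\cc$. In particular, $\calb$ is contractible and $\calb^*=\{Z\neq0\}$ is path-connected. By \eqref{e:p},
\begin{equation}\label{e:w}
w(p(b,r))\in-r\kappa+E,\qquad w(p(b,0))=Z(b).
\end{equation}
So $p$ maps $\calb^*\times\rr$ into $\Pi^*$, and all $\delta$-quiet points lie in $\calb^*$.

Let $\gamma\colon[0,1]\to\calb^*$ be a path between $\delta$-quiet points $b$ and $b'$. For large $R$, Lemma \ref{l:taubes} shows that the rectangle
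\[
[0,1]\times[-R,R]\to\Pi^*,\qquad(t,r)\mapsto p(\gamma(t),r)
\]
has no solutions over its boundary. Let $n(\gamma)\in\zz_2$ be its count, which does not depend on $R$. Choose a continuous square root $\zeta(t)$ of $Z(\gamma(t))$, and set
\[
q(b,b')=(-1)^{n(\gamma)}\,\frac{\zeta(1)}{\zeta(0)}\in\cc^* .
\]

\begin{lemma}\label{l:path}
The number $q(b,b')$ does not depend on $\gamma$.
\end{lemma}

\begin{proof}
Two paths $\gamma,\gamma'$ from $b$ to $b'$ form a loop in $\calb^*$. Let $m$ be the winding number of $Z$ along this loop. The values of $\zeta(1)/\zeta(0)$ for the two paths differ by the factor $(-1)^m$, so we must show that $n(\gamma)+n(\gamma')=m$ modulo $2$.

Fill the loop with a disc $D\to\calb$, and let $R$ be given by Lemma \ref{l:taubes} for this disc. Then $p$ defines a map $\phi$ from the sphere $\partial(D\times[-R,R])$ to $\Pi^*$. There are no solutions over $D\times\{\pm R\}$, so $\sw(\phi)=n(\gamma)+n(\gamma')$. By \eqref{e:w}, the map $w\circ\phi$ sends the hemispheres $r>0$ and $r<0$ to opposite sides of $E$, and equals $Z$ on the equator. Its degree is therefore $\pm m$, and Theorem \ref{t:wall} completes the proof.
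\end{proof}

It follows from the definition that, for $\delta$-quiet points,
\begin{equation}\label{e:cocycle}
q(b,b')\,q(b',b'')=q(b,b''),\qquad q(b,b')^2=Z(b')/Z(b).
\end{equation}

Next, let $f$ be a symplectomorphism whose class lies in $G_\delta$, and put $\varepsilon=\varepsilon(f)$. Thus $f^*\delta=\varepsilon\delta$, and $f^*$ fixes $V$ pointwise. Such maps act on $\calb$ from the right by
\[
(g,\theta)\cdot f=(f^*g,\ \varepsilon f^*\theta).
\]

\begin{lemma}\label{l:action}
This action preserves the set of $\delta$-quiet points, and
\[
Z(b\cdot f)=\varepsilon Z(b),\qquad q(b\cdot f,\,b'\cdot f)=q(b,b').
\]
\end{lemma}

\begin{proof}
We have $\delta_{f^*g}=\varepsilon f^*(\delta_g)$. Since $f^*$ is an isometry fixing $E$ pointwise, the first formula follows.

Consider the map $T(g,\eta)=(f^*g,\varepsilon f^*\eta)$ of $\Pi$. Pull-back by $f$, followed by charge conjugation if $\varepsilon=-1$, identifies the $\delta$-solutions over $(g,\eta)$ with the $\delta$-solutions over $T(g,\eta)$. As $\chi$ is odd and $f^*\nu_g=\nu_{f^*g}$, formula \eqref{e:p} gives
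\[
T(p(b,r))=p(b\cdot f,\ \varepsilon r).
\]
So $f$ preserves $\delta$-quiet points, and $n(\gamma\cdot f)=n(\gamma)$. The ratio $\zeta(1)/\zeta(0)$ is unchanged too, because $Z$ is multiplied by a constant.
\end{proof}

Choose $g_0\in\calj$ once and for all, and let $b_0=(g_0,0)$. Let $\Delta'_\kappa$ be the set of $\delta\in\Delta_\kappa$ for which $b_0$ is $\delta$-quiet. By Lemma \ref{l:quiet}, it omits only finitely many elements of $\Delta_\kappa$. For $\delta\in\Delta'_\kappa$ define
\[
q_\delta(f)=q(b_0,\ b_0\cdot f).
\]

\begin{proposition}\label{p:q}
\leavevmode
\begin{enumerate}
\item[(a)] For each $\delta\in\Delta'_\kappa$, this formula defines a homomorphism $q_\delta\colon G_\delta\to\{\pm1,\pm i\}$ with $q_\delta(f)^2=\varepsilon(f)$.
\item[(b)] If a symplectomorphism $f$ acts trivially on $H^2(X;\zz)$, then $q_\delta(f)=1$ for all but finitely many $\delta\in\Delta'_\kappa$.
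\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{e:cocycle} and Lemma \ref{l:action},
\[
q_\delta(fh)=q(b_0,\,b_0\cdot h)\,q(b_0\cdot h,\,b_0\cdot f\cdot h)=q_\delta(h)\,q_\delta(f),
\]
and $q_\delta(f)^2=Z(b_0\cdot f)/Z(b_0)=\varepsilon(f)$. If $f_t$ is a symplectic isotopy starting at the identity, then $b_0\cdot f_t$ is a path of $\delta$-quiet points along which $Z$ is constant. Hence $q_\delta(f_1)=1$, and $q_\delta$ descends to mapping classes.

(b) Join $g_0$ to $f^*g_0$ by a path $g_t$ in $\calj$, and let $\gamma(t)=(g_t,0)$. By Lemma \ref{l:quiet}, for all but finitely many $\delta$ the whole path is $\delta$-quiet. It then lies in $\calb^*$ and has $n(\gamma)=0$.

Since $f$ acts trivially on cohomology, $t\mapsto H_{g_t}$ is a loop in the space of maximal positive subspaces containing $\kappa$. This space is $O(2,19)/(O(2)\times O(19))$, which is contractible. Fill the loop with a disc $\{H_y\}_{y\in D}$, chosen independently of $\delta$. By Lemma \ref{l:roots}, for all but finitely many $\delta$ we have $\delta_{H_y}\neq0$ for every $y\in D$. Then $y\mapsto4\pi(\delta_{H_y})_E$ is a nowhere vanishing extension of $Z\circ\gamma$ to $D$. Hence $\zeta(1)=\zeta(0)$ and $q_\delta(f)=1$.
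\end{proof}

\section{Lagrangian spheres in K3 surfaces}

We use two properties of the Dehn twist in a Lagrangian sphere of a closed symplectic $4$-manifold, both found in \cite{Sei-1}. It is a symplectomorphism acting on $H^2$ by the reflection in the class of the sphere, and its square is smoothly isotopic to the identity.

The next proposition is the only place where the K\"ahler hypothesis enters, and we claim no novelty for it. It combines hyperk\"ahler rotation, used for Lagrangian classes in \cite{LLS}, with the classical reduction of a root to the class of a rational curve \cite[Ch.~8]{Huy}.

\begin{proposition}\label{p:spheres}
On a K\"ahler K3 surface $(X,\omega)$, every $\delta\in\Delta_\kappa$ is Poincar\'e dual to an oriented Lagrangian sphere.
\end{proposition}

\begin{proof}
By Yau's theorem \cite{Yau}, $\kappa$ contains a Ricci-flat K\"ahler form. Applying Moser's theorem to the segment joining it to $\omega$, we may assume that $\omega$ itself is Ricci-flat. A suitably scaled holomorphic $2$-form $\omega_2+i\omega_3$ then completes $\omega$ to a hyperk\"ahler triple. Multiply this holomorphic form by a unit complex number so that $\langle\delta,[\omega_2]\rangle=0$.

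Let $Y$ be the manifold $X$ with the rotated complex structure, for which $\omega_3$ is a K\"ahler form and $\omega+i\omega_2$ is holomorphic. Then $Y$ is a K3 surface, and $\delta\in\pic(Y)$ by the Lefschetz theorem on $(1,1)$-classes. By Riemann--Roch, every root in $\pic(Y)$ is effective up to sign. By adjunction, every irreducible curve $C\subset Y$ of negative square is a smooth rational curve of square $-2$. Since $\omega+i\omega_2$ vanishes on $C$, such a curve is a Lagrangian sphere for $\omega$.

Call a root in $\pic(Y)$ \emph{bad} if it is not the class of an oriented Lagrangian sphere for $\omega$. The set of bad roots is invariant under change of sign. It is also invariant under the reflections $s_{[C]}$ in the curves above, because these are induced by Dehn twists.

Suppose that a bad root exists. Choose an effective bad root $e$ of least area $\langle e,[\omega_3]\rangle$; the minimum is attained by Lemma \ref{l:roots}, applied to the span of $\kappa,[\omega_2],[\omega_3]$. Since $e^2<0$, an effective divisor in the class $e$ has a component $C$ with $\langle e,[C]\rangle=-k<0$, and necessarily $C^2<0$. The root $s_{[C]}(e)=e-k[C]$ is bad and has smaller area than $e$, so it is not effective. Hence $k[C]-e$ is effective.

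But $kC$ is the only effective divisor in its class. Indeed, any such divisor meets $C$ negatively and so contains it, and one can subtract $C$ and repeat. As $k[C]=e+(k[C]-e)$, it follows that $e$ is a positive multiple of $[C]$. Thus $e=[C]$, which is not bad. This contradiction shows that there are no bad roots.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Elements of $K(X,\omega)$ act trivially on cohomology, so $K(X,\omega)\subset G_\delta$ for every $\delta\in\Delta_\kappa$. Suppose that $f_1,\dots,f_m$ generate $K(X,\omega)$. Since $\Delta_\kappa$ is infinite, so is $\Delta'_\kappa$. By Proposition \ref{p:q}(b) there is $\delta\in\Delta'_\kappa$ with
\[
q_\delta(f_1)=\dots=q_\delta(f_m)=1 .
\]
Then $q_\delta$ is trivial on $K(X,\omega)$.

Let $\tau$ be the Dehn twist in a Lagrangian sphere of class $\delta$, which exists by Proposition \ref{p:spheres}. We have $\tau\in G_\delta$, $\varepsilon(\tau)=-1$ and $\tau^2\in K(X,\omega)$. Proposition \ref{p:q}(a) gives
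\[
q_\delta(\tau^2)=q_\delta(\tau)^2=-1,
\]
a contradiction. \qed

\begin{remark}
The $q_\delta$ together define a homomorphism $K(X,\omega)\to\bigoplus_{\delta\in\Delta'_\kappa}\{\pm1\}$ that is nontrivial in every coordinate. So, under the hypothesis of Theorem \ref{t:main}, $K(X,\omega)$ surjects onto an infinite-dimensional vector space over $\zz_2$. The same holds for the group of all symplectic mapping classes acting trivially on cohomology. We have not computed $q_{\delta'}(\tau^2)$ for $\delta'\neq\pm\delta$. The calculations in \cite{Smi,ME} do determine the corresponding values of their invariants, but Theorem \ref{t:main} does not require them.
\end{remark}

\end{document}
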